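\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\odiam}{\overrightarrow{\mathrm{diam}}}

\title{Bridgeless graphs of diameter $4$ have oriented diameter at most $14$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(d)$ be the largest oriented diameter of a bridgeless graph of diameter $d$. The first unknown value is $f(4)$. Chv\'atal and Thomassen showed that $f(4)\ge12$, and the upper bound has been lowered from $40$ to $21$, then to $18$, and recently, by Feng, Lei, Lian and Ren, to $16$.

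We prove that $f(4)\le14$. We choose two vertices at distance $4$ having as few midpoints as possible, and direct one shortest-path tree away from the first vertex and another towards the second. The extremal choice, together with a local construction when the midpoint is unique, ensures that all disagreements between the two trees can be repaired at a total cost of two arcs.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite, simple and connected. A graph is \emph{bridgeless} if each of its edges lies on a cycle. An \emph{orientation} of a graph $G$ turns every edge into an arc, and it is \emph{strong} if each vertex can reach every other vertex along a dipath. By Robbins' theorem \cite{Robbins}, $G$ has a strong orientation exactly when it is bridgeless. In a given orientation, $\partial(s,t)$ denotes the least length of a dipath from $s$ to $t$. The \emph{oriented diameter} $\odiam(G)$ is the minimum of $\max_{s,t}\partial(s,t)$ over the strong orientations of $G$.

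Write $f(d)$ for the maximum of $\odiam(G)$ over bridgeless graphs of diameter $d$. The study of this function began with Chv\'atal and Thomassen \cite{CT}, who obtained $\frac12d^2+d\le f(d)\le2d^2+2d$. After an improvement by Babu, Benson, Rajendraprasad and Vaka \cite{BBRV}, Ai et al.\ \cite{Ai} recently proved that $f(d)\le\lceil d^2/2\rceil+d+18$. This determines $f(d)$ up to an additive constant, but for $d=4$ it gives only $30$.

For small diameters, $f(2)=6$ \cite{CT} and $f(3)=9$ \cite{KLW,WC}. The results of \cite{CT} give $12\le f(4)\le40$. The upper bound was reduced to $21$ in \cite{BBRV}, to $18$ by Lin, Wang and You \cite{LWY}, and to $16$ by Feng, Lei, Lian and Ren \cite{FLLR}. We halve the remaining gap.

\begin{theorem}\label{thm:main}
$f(4)\le14$.
\end{theorem}

The proofs in \cite{BBRV,FLLR,LWY} classify vertices by their distances from the two ends of an edge. The shortest paths from a vertex to these two ends may coincide for several steps, and each shared edge can be used in one direction only. We measure distances from two vertices at distance $4$ instead. Shortest paths to these two vertices share at most two initial edges, and if they share two, they separate at a midpoint of the pair. We control this situation by choosing a pair with the fewest midpoints.

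Several ingredients come from earlier work. As in \cite{FLLR,LWY}, we rely on a theorem of Lin and You \cite{LY} for graphs having an edge that lies on no short cycle. The two functions $\mu$ and $\nu$ are modelled on those of \cite{FLLR}. Ai et al.\ \cite{Ai} also use shortest-path trees from the two ends of a long geodesic, part of which is oriented backwards. Splitting the neighbors of a root into in-neighbors and out-neighbors along short cycles goes back to \cite{CT}, and the spanning forest in Lemma~\ref{lem:repair} is used as in the $R$--$S$ orientation of \cite{KLW,WC}. To our knowledge, the extremal choice of the pair and the repair criterion in Lemma~\ref{lem:repair} are new.

Section~\ref{sec:prelim} contains the orientation lemma, the notation and an outline of the proof. Section~\ref{sec:several} treats pairs with several midpoints, and Section~\ref{sec:unique} treats a unique midpoint. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:final}.

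\section{Preliminary}\label{sec:prelim}

The following is the only external result used in the proof.

\begin{theorem}[Lin and You \cite{LY}]\label{thm:LY}
If a bridgeless graph $G$ of diameter $4$ has an edge that lies on no cycle of length at most $5$, then $\odiam(G)\le13$.
\end{theorem}

A \emph{diametral pair} in a graph of diameter $4$ is a pair $x,y$ of vertices at distance $4$. Its set of \emph{midpoints} is
\[
M(x,y)=\{z:\dist(x,z)=\dist(y,z)=2\}.
\]
Let $m(G)$ be the minimum of $|M(x,y)|$ over all diametral pairs. For the graphs not covered by Theorem~\ref{thm:LY}, we show that all pairs of vertices can be joined through a single vertex.

\begin{theorem}\label{thm:root}
Let $G=(V,E)$ be bridgeless with $\diam(G)=4$. Suppose that $m(G)\ge2$, or that every edge lies on a cycle of length at most $5$. Then $G$ has a vertex $u$ and an orientation such that
\[
\max_{z\in V}\partial(z,u)+\max_{z\in V}\partial(u,z)\le14.
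\]
\end{theorem}

We describe orientations by telling each vertex where to come from and where to go.

\begin{definition}
A \emph{scheme rooted at $u$} consists of functions $\mu,\nu:V\to\mathbb Z_{\ge0}$ with $\mu(u)=\nu(u)=0$ and, for each $z\ne u$, of two neighbors $z^-$ and $z^+$ of $z$, called its \emph{pointers}, such that
\begin{equation}\label{eq:scheme}
\mu(z^-)<\mu(z)\qquad\text{and}\qquad\nu(z^+)<\nu(z).
\end{equation}
A vertex $z\neq u$ is \emph{conflicted} if $z^-=z^+$; this common neighbor is then denoted by $z^*$. A vertex is a \emph{$\mu$-carrier} if it equals $w^-$ for some $w$, and a \emph{$\nu$-carrier} if it equals $w^+$ for some $w$. The scheme is an \emph{$(A,B)$-scheme} if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\mu(z)\le A$ and $\nu(z)\le B$ for all $z\in V$.
\item\label{C2} $\mu(w)<A$ and $\nu(w)<B$ for every neighbor $w$ of a conflicted vertex.
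\item\label{C3} No conflicted vertex is both a $\mu$-carrier and a $\nu$-carrier.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:repair}
If a graph of minimum degree at least $2$ has an $(A,B)$-scheme rooted at $u$, then it has an orientation with $\partial(u,z)\le A$ and $\partial(z,u)\le B$ for every vertex $z$.
\end{lemma}

\begin{proof}
Suppose first that no vertex is conflicted. Orient $z^-\to z\to z^+$ for each $z\ne u$. An edge $zw$ could receive both directions only in one of four ways:
\[
z^-=w,\ w^-=z;\qquad z^+=w,\ w^+=z;\qquad z^-=z^+=w;\qquad w^-=w^+=z.
\]
The first two contradict \eqref{eq:scheme}, and the last two give a conflicted vertex. Orient all other edges arbitrarily. Following pointers shows that $\partial(u,z)\le\mu(z)$ and $\partial(z,u)\le\nu(z)$, and \ref{C1} gives the result.

It remains to remove the conflicts while keeping \ref{C1}. Let $z$ be conflicted and let $w\ne z^*$ be a neighbor of $z$. The \emph{$\nu$-repair of $z$ via $w$} resets $z^+=w$ and $\nu(z)=B$. The \emph{$\mu$-repair of $z$ via $w$} resets $z^-=w$ and $\mu(z)=A$. Each conflicted vertex receives exactly one repair, as follows; the words conflicted and carrier always refer to the original scheme.

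If $z$ is conflicted and $z=w^-$, then $w$ is not conflicted by \ref{C3}, and $w\ne z^*$ because $\mu(w)>\mu(z)>\mu(z^*)$. We $\nu$-repair $z$ via one such $w$. Symmetrically, we $\mu$-repair each conflicted $\nu$-carrier $z$ via a vertex $w$ with $w^+=z$.

Let $Z$ be the set of conflicted vertices that are not carriers of either kind. For $z\in Z$, the vertex $z^*$ is a carrier, so $z^*\notin Z$. Take a spanning tree of each component of $G[Z]$ with at least two vertices, and color these trees properly in red and blue. We $\nu$-repair each red vertex via a blue neighbor, and $\mu$-repair each blue vertex via a red neighbor. Finally, an isolated vertex $z$ of $G[Z]$ has a neighbor $w\ne z^*$, and $w\notin Z$. If $w$ has not been $\nu$-repaired, we $\nu$-repair $z$ via $w$. Otherwise we $\mu$-repair $z$ via $w$.

No $\nu$-carrier is $\nu$-repaired, so every retained pointer $z^+$ still satisfies \eqref{eq:scheme}. Every new pointer $z^+$ leads to a vertex whose $\nu$-value is unchanged, and this value is less than $B$ by \ref{C2}. The same holds for $\mu$. We have therefore obtained a scheme that satisfies \ref{C1} and has no conflicted vertex.
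\end{proof}

\subsection{Additional notation}

We write $N(z)$ and $N[z]$ for the open and closed neighborhoods of $z$, and $N[T]=\bigcup_{z\in T}N[z]$ for a set $T$. The eccentricity of $z$ is $\ecc(z)=\max_w\dist(z,w)$. For distinct vertices $c$ and $z$, a \emph{$c$-parent} of $z$ is a neighbor of $z$ at distance $\dist(c,z)-1$ from $c$.

\medskip
\noindent{\bf Convention.} From now on, $G=(V,E)$ satisfies the hypotheses of Theorem~\ref{thm:root}. Fix a diametral pair $x,y$ with $|M(x,y)|=m(G)$ and a shortest path
\[
x\,x_1\,u\,y_1\,y .
\]
Put $K=M(x,y)$, $a(z)=\dist(x,z)$ and $b(z)=\dist(y,z)$. All schemes are rooted at $u$.

\medskip
Since $a(z)+b(z)\ge4$ for all $z$, we have the following.

\begin{observation}\label{obs:mid}
Every vertex $z$ with $a(z)\le2$ and $b(z)\le2$ belongs to $K$. In particular, $K$ contains $N[x_1]\cap N[y_1]$ and all $x$-parents of $y_1$.
\end{observation}

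\subsection{Proof sketch of Theorem~\ref{thm:root}}

We aim to orient $y\to y_1\to u\to x_1\to x$ and to let each other vertex $z$ point to an $x$-parent $z^-$ and a $y$-parent $z^+$. The natural values are then $\mu=2+a\le6$ and $\nu=2+b\le6$, so \ref{C1} and \ref{C2} hold with $A=B=7$. Only \ref{C3} needs work. A carrier of both kinds has $a\le3$ and $b\le3$, so if it is conflicted, then it is adjacent to a midpoint.

When $|K|\ge2$, the minimality of $K$ lets us reserve the conflicted neighbors of $u$ for routes towards $y$, and those of the other midpoints for routes from $x$. When $K=\{u\}$, all troublesome vertices lie in $N(u)$, and we deal with them first by using the short cycles through $u$. This fails in one configuration, in which the short cycles through $ux_1$ and $uy_1$ both need the same edge. There we may have to replace $(A,B)=(7,7)$ by $(6,8)$ or $(8,6)$.

\section{Several midpoints}\label{sec:several}

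In this section, $|K|\ge2$. No assumption on cycle lengths is needed.

\begin{step}\label{step:several}
Put $\mu(u)=\nu(u)=0$ and $\mu(x_1)=\nu(y_1)=1$, and define all remaining values by $\mu(z)=2+a(z)$ and $\nu(z)=2+b(z)$. Put
\[
x_1^-=u,\qquad x^-=x_1,\qquad y_1^+=u,\qquad y^+=y_1 .
\]
Every remaining pointer $z^-$ is an $x$-parent of $z$, and every remaining pointer $z^+$ is a $y$-parent of $z$, chosen according to the following rules.
\begin{enumerate}[label=(S1.\arabic*)]
\item\label{S11} If $a(z)=4$, then $z^-$ lies on a shortest $xz$-path whose midpoint is not $u$.
\item\label{S12} If $b(z)=4$ and $a(z)\le2$, then $z^+$ lies on a shortest $yz$-path whose midpoint is not $u$.
\item\label{S13} If $b(z)=4$ and $a(z)\ge3$, then $z^+$ lies on a shortest $yz$-path whose midpoint is not in $K\setminus\{u\}$.
\item\label{S14} If $a(z)\le3$ and $b(z)\le3$, then $z^-\ne z^+$ whenever such a choice exists.
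\end{enumerate}
\end{step}

The paths in \ref{S11}--\ref{S13} exist because every diametral pair has at least $|K|\ge2$ midpoints.

\begin{proposition}\label{prop:several}
Step~\ref{step:several} defines a $(7,7)$-scheme.
\end{proposition}

\begin{proof}
We have $\mu\le2+a$ and $\nu\le2+b$ everywhere, so \eqref{eq:scheme} holds. All values are at most $6$, which gives \ref{C1} and \ref{C2}.

For \ref{C3}, suppose that $z$ is conflicted and $z=w^-=t^+$ for some vertices $w,t$. Then $z$ is $x_1$ or an $x$-parent of $w$, so $a(z)\le3$. Similarly $b(z)\le3$. In particular, $z\notin\{x,y\}$.

If $z=y_1$, then $z^*=u$, and $u$ is the only $x$-parent of $z$ by \ref{S14}. Since $a(y_1)=3$, we have $a(w)=4$, and every shortest $xw$-path through $z$ has midpoint $u$. This contradicts \ref{S11}. If $z=x_1$, then likewise $u$ is the only $y$-parent of $z$. Now $b(t)=4$ and $a(t)\le2$, and we contradict \ref{S12}.

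In the remaining case, $z^*$ is both an $x$-parent and a $y$-parent of $z$. By Observation~\ref{obs:mid}, $z^*\in K$, and so $a(z)=b(z)=3$. By \ref{S14}, $z$ has no other $x$-parent or $y$-parent. Since $a(w)=4$, rule \ref{S11} gives $z^*\ne u$. On the other hand, $b(t)=4$, so $t\ne z^*$. Hence $t$ is not an $x$-parent of $z$, which means that $a(t)\ge3$. Rule \ref{S13} now gives $z^*\notin K\setminus\{u\}$, a contradiction.
\end{proof}

\section{A unique midpoint}\label{sec:unique}

In this section, $K=\{u\}$, so every edge lies on a cycle of length at most $5$. Let $N_i$ be the set of vertices at distance $i$ from $u$. Thus $x_1,y_1\in N_1$ and $x,y\in N_2$.

\subsection{Links and the core}

A \emph{link} is a path of length at most $3$ that joins two distinct vertices of $N_1$ and has all its internal vertices in $N_2$. Its ends are said to be \emph{linked}. Every $z\in N_1$ is linked to some vertex. Indeed, take a cycle of length at most $5$ through $uz$, and follow it from $z$, away from $u$, to the next vertex of $N_1$.

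We shall partition $N_1$ into two classes $P$ and $Q$, the intended out-neighbors and in-neighbors of $u$. A link is \emph{crossing} if its ends lie in different classes, and a vertex of $N_1$ is \emph{satisfied} if it is an end of a crossing link.

\begin{observation}\label{obs:extend}
Any assignment of some vertices of $N_1$ to $P$ and $Q$ extends to a partition of $N_1$ in which all newly assigned vertices are satisfied.
\end{observation}

\begin{proof}
Take an unassigned vertex $z$ and a vertex $z'$ linked to it. If $z'$ is unassigned, put it in $P$. Put $z$ in the class not containing $z'$, and repeat.
\end{proof}

Given a partition $N_1=P\cup Q$, the \emph{core} $C$ consists of $u$ and all vertices of crossing links. Put $C_2=C\cap N_2$.

\begin{observation}\label{obs:sat}
Every vertex of $N_1$ with a neighbor in $C_2$ is satisfied.
\end{observation}

\begin{proof}
From a vertex of $C_2$, a crossing link through it leads to each of the two classes in at most two steps, with any intermediate vertex in $N_2$.
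\end{proof}

\begin{step}\label{step:core}
Put $\mu(u)=0$, and define $\mu(z)$ and $z^-$ on the rest of $C$ in the following order.
\begin{enumerate}[label=(S2.\arabic*)]
\item If $z\in P\cap C$, put $z^-=u$ and $\mu(z)=1$.
\item If $z\in C_2$ has a neighbor in $P$, let $z^-$ be such a neighbor and put $\mu(z)=2$.
\item Any other $z\in C_2$ lies on a crossing link $pz'zq$ with $p\in P$. Put $z^-=z'$ and $\mu(z)=3$.
\item If $z\in Q\cap C$, let $z^-$ be a neighbor in $(P\cap C)\cup C_2$ of least $\mu$-value, and put $\mu(z)=\mu(z^-)+1$.
\end{enumerate}
Define $\nu(z)$ and $z^+$ on $C$ by the same rules with $P$ and $Q$ interchanged.
\end{step}

\begin{proposition}\label{prop:core}
After Step~\ref{step:core}, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The pointers of vertices of $C$ lie in $C$ and satisfy \eqref{eq:scheme}, and no vertex of $C$ is conflicted.
\item $\mu,\nu\le4$ on $C$. Moreover, $\mu\le3$ on $C\setminus Q$ and $\nu\le3$ on $C\setminus P$.
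\item If $c\in P$, or if $c\in N_2$ has a neighbor in $P$, then $\mu(z)\le2+\dist(c,z)$ for all $z\in C$. The same holds with $Q$ and $\nu$ in place of $P$ and $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pointers lie in $C$ by Observation~\ref{obs:sat}, while \eqref{eq:scheme} and (2) follow directly from the rules. A vertex of $C\cap N_1$ has exactly one pointer equal to $u$. A vertex $z\in C_2$ has a neighbor in $N_1$, say in $P$; then $z^-\in P$ and $z^+\in Q\cup C_2$. This proves (1).

For (3), we may assume by (2) that $\dist(c,z)\le1$. If $z=c$, then $\mu(z)\le2$. If $z$ is adjacent to $c$ and $z\notin Q$, then $\mu(z)\le3$. If $z\in Q$ is adjacent to $c$, then $c$ lies on a crossing link ending at $z$. Thus $c\in C$ and $\mu(c)\le2$, which gives $\mu(z)\le3$.
\end{proof}

We say that the path $xx_1uy_1y$ is \emph{blocked} if some vertex $\ell\in N_1$ is both the only vertex linked to $x_1$ and the only vertex linked to $y_1$.

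\subsection{A core containing all neighbors of the root}

\begin{proposition}\label{prop:free}
If the path is not blocked, then $G$ has a $(7,7)$-scheme.
\end{proposition}

\begin{proof}
Put $x_1$ in $P$ and $y_1$ in $Q$. If they are not linked to each other, then, as the path is not blocked, there are distinct vertices $x',y'$ linked to $x_1,y_1$, respectively. In this case put $x'$ in $Q$ and $y'$ in $P$. Extend the assignment by Observation~\ref{obs:extend}. All vertices of $N_1$ are satisfied, so $N_1\subseteq C$.

Apply Step~\ref{step:core}. For $z\notin C$, put
\[
\mu(z)=2+a(z),\qquad \nu(z)=2+b(z),
\]
and let $z^-$ be an $x$-parent and $z^+$ a $y$-parent of $z$, except that $x^-=x_1$ if $x\notin C$ and $y^+=y_1$ if $y\notin C$. By Proposition~\ref{prop:core}(3), the inequalities $\mu\le2+a$ and $\nu\le2+b$ hold on $C$ as well. Hence \eqref{eq:scheme} holds. All values are at most $6$, which gives \ref{C1} and \ref{C2}.

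Suppose that a conflicted vertex $z$ is a carrier of both kinds. By Proposition~\ref{prop:core}(1), $z\notin C$, and $z$ is an $x$-parent of some vertex and a $y$-parent of some vertex. So $a(z),b(z)\le3$, and in particular $z\notin\{x,y\}$. Then $a(z^*),b(z^*)\le2$, so $z^*=u$ by Observation~\ref{obs:mid}. This gives $z\in N_1\subseteq C$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:central}
If the path is blocked and $\ecc(x_1),\ecc(y_1)\le3$, then $G$ has a $(6,8)$-scheme.
\end{proposition}

\begin{proof}
Put $x_1$ and $y_1$ in $P$ and $\ell$ in $Q$, and extend the assignment by Observation~\ref{obs:extend}. Again $N_1\subseteq C$. Apply Step~\ref{step:core}. For $z\notin C$, put
\[
\mu(z)=2+\dist(x_1,z),\qquad \nu(z)=4+\dist(y_1,z),
\]
and let $z^-$ be an $x_1$-parent and $z^+$ a $y_1$-parent of $z$. By Proposition~\ref{prop:core}(2) and (3), the same two expressions are upper bounds for $\mu$ and $\nu$ on $C$, so \eqref{eq:scheme} holds. Everywhere $\mu\le5$ and $\nu\le7$, which gives \ref{C1} and \ref{C2}.

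A conflicted vertex $z$ that is a carrier of both kinds lies outside $C$, and it is within distance $2$ of both $x_1$ and $y_1$. Hence $z^*\in N[x_1]\cap N[y_1]=\{u\}$ by Observation~\ref{obs:mid}. So $z\in N_1\subseteq C$, a contradiction.
\end{proof}

\subsection{A core missing one neighbor of the root}\label{sec:missing}

In this subsection, the path is blocked and $\ecc(y_1)=4$. Put $x_1$ in $P$, put $y_1$ and $\ell$ in $Q$, extend the assignment by Observation~\ref{obs:extend}, and apply Step~\ref{step:core}. Now $y_1$ is the only unsatisfied vertex, so $N_1\setminus C=\{y_1\}$. Let
\[
W=N(y_1)\cap N_2,\qquad T=\{z\in W: y_1\text{ is the only $x$-parent of }z\}.
\]
By Observation~\ref{obs:sat}, $W\cap C=\emptyset$. Since $a(y_1)=3$, we have
\begin{equation}\label{eq:T}
a(z)=4\qquad\text{for all }z\in N[T]\setminus\{y_1\}.
\end{equation}
As $a\le3$ on $N[u]$, a vertex of $T$ has no neighbor in $N[u]$ other than $y_1$. Call a vertex $z$ \emph{enclosed} if $z\in T$ and $N[z]\subseteq N[y_1]$. In that case $N[z]\subseteq W\cup\{y_1\}$.

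\begin{observation}\label{obs:enclosed}
Every enclosed vertex has a neighbor in $W$ that is not enclosed.
\end{observation}

\begin{proof}
Let $z$ be enclosed, and choose $c$ with $\dist(y_1,c)=4$. Let $z'$ be a $c$-parent of $z$. Since $\dist(c,z')\le3$, we have $z'\ne y_1$, and so $z'\in W$. A $c$-parent of $z'$ is within distance $2$ of $c$, so it lies outside $N[y_1]$. Hence $z'$ is not enclosed.
\end{proof}

If there is no enclosed vertex, put $\delta=0$. Otherwise put $\delta=1$ and replace $y$ by an enclosed vertex $z$, redefining $b$ accordingly. This is allowed: $a(z)=4$, and the midpoints of the pair $x,z$ are the $x$-parents of $y_1$, so $M(x,z)=\{u\}$ by Observation~\ref{obs:mid}. The vertices $x,x_1,u,y_1,\ell$ and the sets $C,W,T$ do not change. In both cases $y\in W$.

Let
\[
S=N[T]\setminus(C\cup N[y_1]),\qquad O=V\setminus(C\cup N[y_1]\cup N[T]).
\]
Then $C$, $\{y_1\}$, $W$, $S$ and $O$ partition $V$, and no vertex of $O$ has a neighbor in $T\cup\{y_1\}$.

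\begin{step}\label{step:missing}
Extend the values and pointers from $C$ to $V$ in the following order.
\begin{enumerate}[label=(S3.\arabic*)]
\item If $z\in O$, put $\mu(z)=2+a(z)$ and $\nu(z)=2-\delta+b(z)$. Let $z^+$ be a $y$-parent of $z$. Let $z^-$ be an $x$-parent of $z$, except that $x^-=x_1$ if $x\in O$.
\item If $z\in S$, let $z^+$ be a neighbor in $T$ and put $\nu(z)=3$. If $z$ is adjacent to $\ell$, put $z^-=\ell$ and $\mu(z)=5$. Otherwise let $z^-$ be an $x$-parent of $z$ and put $\mu(z)=6$.
\item If $z\in W$, put $z^+=y_1$ and $\nu(z)=2$. Put also $y_1^+=u$ and $\nu(y_1)=1$.
\item If $z\in W\setminus T$, let $z^-$ be an $x$-parent of $z$ other than $y_1$, and put $\mu(z)=2+a(z)$.
\item If $z\in T$ is not enclosed, let $z^-$ be a neighbor outside $N[y_1]$ of least $\mu$-value, and put $\mu(z)=\mu(z^-)+1$.
\item If $z$ is enclosed, let $z^-$ be a neighbor in $W$ that is not enclosed, and put $\mu(z)=\mu(z^-)+1$.
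\item Let $y_1^-$ be a neighbor of $y_1$, other than $u$, of least $\mu$-value, and put $\mu(y_1)=\mu(y_1^-)+1$.
\end{enumerate}
\end{step}

\begin{proposition}\label{prop:missing}
Step~\ref{step:missing} defines a $(7+\delta,\,7-\delta)$-scheme.
\end{proposition}

\begin{proof}
\emph{The function $\mu$.} By Proposition~\ref{prop:core}(3) and \eqref{eq:T},
\begin{equation}\label{eq:mu}
\mu(z)\le2+a(z)\le6\qquad\text{for all }z\notin T\cup\{y_1\}.
\end{equation}
No $x$-parent chosen in Step~\ref{step:missing} is $y_1$, and none lies in $T$ because $a=4$ on $T$. Also $\mu(\ell)\le4$ and $\mu(x_1)=1$. Hence $\mu(z^-)<\mu(z)$ for all $z\ne u$. By \eqref{eq:mu}, we have $\mu\le7$ on the vertices of $W$ that are not enclosed, and so $\mu\le8$ on the enclosed vertices. Thus $\mu\le7+\delta$ on $W$.

We claim that $\mu(y_1)\le7+\delta$. If $\delta=1$, this holds because, by Observation~\ref{obs:enclosed}, some vertex of $W$ is not enclosed. Let $\delta=0$, take a shortest link from $y_1$ to $\ell$, and let $w$ be its second vertex. It suffices to show that $\mu(w)\le6$. If $w\notin T$, this follows from \eqref{eq:mu}. If $w\in T$, then $w$ is not adjacent to $\ell$, so the link is $y_1ww'\ell$. As the link is shortest, $w'\notin N[y_1]$. Thus $w'\in C\cup S$, and since $w'$ is adjacent to $\ell$, we have $\mu(w')\le5$ in either case. Therefore $\mu(w)\le6$.

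\medskip
\emph{The function $\nu$.} We first check that
\begin{equation}\label{eq:nu}
\nu(z)\le2-\delta+b(z)\qquad\text{for all }z\ne y .
\end{equation}
This is clear on $O$, on $W\setminus\{y\}$ and at $y_1$. If $\delta=0$, it is clear on $S$, and it holds on $C$ by Proposition~\ref{prop:core}(3), since $y\in N_2$ has the neighbor $y_1\in Q$. If $\delta=1$, then $N[y]\subseteq W\cup\{y_1\}$, so $b\ge2$ on $C\cup S$. Moreover $b\ge3$ on $P$, because a vertex of $P$ with a neighbor in $W\cup\{y_1\}$ would be linked to $y_1$. Now \eqref{eq:nu} follows on $S$ from $\nu=3$, and on $C$ from Proposition~\ref{prop:core}(2).

Let $z\in O$. If $z^+\ne y$, then \eqref{eq:nu} gives $\nu(z^+)<\nu(z)$. If $z^+=y$, then $y$ is not enclosed, so $\delta=0$ and $\nu(y)=2<3=\nu(z)$. For $z\notin O$, the inequality $\nu(z^+)<\nu(z)$ is immediate from the rules. So we have a scheme, and $\nu\le6-\delta$ everywhere. In particular, \ref{C1} holds.

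\medskip
\emph{The conflicts.} No vertex of $C$ is conflicted. For $z\in S$, we have $z^+\in T$ and $z^-\notin T$. For $z\in W$, we have $z^+=y_1\ne z^-$, and finally $y_1^+=u\ne y_1^-$. So all conflicted vertices lie in $O$. Their neighbors lie outside $T\cup\{y_1\}$, and \ref{C2} follows from \eqref{eq:mu} and $\nu\le6-\delta$.

Every pointer $w^-$ that was not chosen as an $x$-parent lies in $C\cup N[y_1]\cup N[T]$, and so does every pointer $w^+$ that was not chosen as a $y$-parent. Hence a conflicted vertex $z\in O$ that is a carrier of both kinds satisfies $a(z),b(z)\le3$. Then $z\ne x$ and $a(z^*),b(z^*)\le2$, so $z^*=u$ by Observation~\ref{obs:mid}. This gives $z\in N_1\subseteq C\cup\{y_1\}$, contrary to $z\in O$. Thus \ref{C3} holds.
\end{proof}

\section{Proof of the diameter bound}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
A bridgeless graph of diameter $4$ has minimum degree at least $2$. By Lemma~\ref{lem:repair}, it is therefore enough to find an $(A,B)$-scheme with $A+B=14$.

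If $|K|\ge2$, use Proposition~\ref{prop:several}. Let $K=\{u\}$. If the path $xx_1uy_1y$ is not blocked, use Proposition~\ref{prop:free}. If it is blocked and both $x_1$ and $y_1$ have eccentricity at most $3$, use Proposition~\ref{prop:central}. In the remaining case, being blocked is symmetric in the two ends of the path, so we may name them so that $\ecc(y_1)=4$ and use Proposition~\ref{prop:missing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be bridgeless with diameter $4$. If some edge lies on no cycle of length at most $5$, then $\odiam(G)\le13$ by Theorem~\ref{thm:LY}. Otherwise, the orientation given by Theorem~\ref{thm:root} satisfies
\[
\partial(s,t)\le\partial(s,u)+\partial(u,t)\le14
\]
for all vertices $s$ and $t$.
\end{proof}

\section{Conclusion}

Together with the lower bound of \cite{CT}, Theorem~\ref{thm:main} shows that $f(4)\in\{12,13,14\}$. We have not determined the exact value. In particular, we do not know whether $f(4)=12$, which would continue the pattern $f(2)=6$, $f(3)=9$.

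The proof shows where the two extra units arise. In Propositions~\ref{prop:several} and~\ref{prop:free}, all values are at most $6$ before Lemma~\ref{lem:repair} is applied. So in the resulting orientation, $\partial(s,t)$ can exceed $12$ only if $s$ was $\nu$-repaired or $t$ was $\mu$-repaired, and it can equal $14$ only if both happened. To improve the bound by this method, one would have to find shorter routes for these pairs and also sharpen the treatment of blocked paths. Reaching $12$ would in addition require improving Theorem~\ref{thm:LY}.

\begin{thebibliography}{9}

\bibitem{Ai}
J. Ai, Y. Chen, Y. Feng, H. Lei, J. Lin, Z. Ren, X. Wang and R. Zheng,
An asymptotically tight bound on oriented diameter,
arXiv:2610.09648, 2026.

\bibitem{BBRV}
J. Babu, D. Benson, D. Rajendraprasad and S. N. Vaka,
An improvement to Chv\'atal and Thomassen's upper bound for oriented diameter,
\emph{Discrete Appl. Math.} 304 (2021), 432--440.

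\bibitem{CT}
V. Chv\'atal and C. Thomassen,
Distances in orientations of graphs,
\emph{J. Combin. Theory Ser. B} 24 (1978), 61--75.

\bibitem{FLLR}
Y. Feng, H. Lei, X. Lian and Z. Ren,
An improved upper bound for oriented diameter of graphs with diameter $4$,
arXiv:2609.29526, 2026.

\bibitem{KLW}
P. K. Kwok, Q. Liu and D. B. West,
Oriented diameter of graphs with diameter $3$,
\emph{J. Combin. Theory Ser. B} 100 (2010), 265--274.

\bibitem{LWY}
J. Lin, X. Wang and L. You,
An improved upper bound on the oriented diameter of graphs with diameter $4$,
arXiv:2605.11667, 2026.

\bibitem{LY}
J. Lin and L. You,
Oriented diameter of graphs with diameter $4$ and given edge girth,
arXiv:2507.23517, 2025.

\bibitem{Robbins}
H. E. Robbins,
A theorem on graphs, with an application to a problem of traffic control,
\emph{Amer. Math. Monthly} 46 (1939), 281--283.

\bibitem{WC}
X. Wang and Y. Chen,
Optimal oriented diameter of graphs with diameter $3$,
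\emph{J. Combin. Theory Ser. B} 155 (2022), 374--388.

\end{thebibliography}

\end{document}
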